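\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{con}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\M}{\bar M}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}

\title{Simple groups and countable models:\\
a short proof of a theorem of Tanovi\'c}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanovi\'c proved that a countable superstable theory of Lascar rank at
least $\omega^\omega$ has $2^{\aleph_0}$ countable models, provided that
the generic types of its infinite definable simple groups of rank below
$\omega^\omega$ are eventually strongly non-isolated. We give a shorter
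proof. A binding group attached to a NENI type induces all permutations
of five independent points, and this forces it to have a simple section
of the required rank. No field has to be interpreted.
\end{abstract}

\bigskip
Fix a complete superstable theory $T$ in a countable language, with
infinite models. We write $I(T,\aleph_0)$ for the number of its countable
models up to isomorphism, and $U(T)$ for the supremum of the Lascar ranks
of its complete types in finitely many variables. The following
conjecture is due to Tanovi\'c \cite{T07}.

\begin{con}\label{C}
If $U(T)\geq\omega^\omega$, then $I(T,\aleph_0)=2^{\aleph_0}$.
\end{con}

He settled the trivial and the one-based cases in \cite{T07}, using the
notion of an eventually strongly non-isolated (ESN) type. In \cite{T13}
he reduced the general case to a question about simple groups; see also
the survey \cite{PT}. That reduction is the theorem we reprove here.

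\begin{thm}[Tanovi\'c \cite{T13}]\label{main}
Assume that every infinite simple group definable in $T^{eq}$ whose
$U$-rank is below $\omega^\omega$ has an ESN generic type. If
$U(T)\geq\omega^\omega$, then $I(T,\aleph_0)=2^{\aleph_0}$.
\end{thm}

Two results of \cite{T07}, neither of which involves groups, are the
starting point of both proofs (Facts \ref{dich} and \ref{many}). They
leave the task of producing an ESN type of rank $\omega^n$ from a NENI
type of rank $\omega^{n+1}$. In \cite{T13} this is done by developing
internally isolated types, their Grassmannians and a notion of control,
which yield a $2$-transitive binding group. One then passes to a suitable
connected component and shows that it is centerless. The analysis of a
minimal centerless group gives either a simple group or, by Zilber's
field theorem, a field. A separate argument shows that the generic type
of the field is ESN.

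We replace $2$-transitivity of the binding group by a different property:
it induces $\Alt(5)$ on a Morley sequence of length five. This property
survives the passage to a normal subgroup whenever the quotient is abelian
or has rank below $\omega^n$. So some factor of a subnormal series is a
simple group of rank at least $\omega^n$. Connected components, centers
and fields all drop out of the argument. The construction of the binding
group also gets shorter, since two nested subspaces suffice for it.

The overall plan, and the idea of taking a binding group on a
finite-dimensional subspace of a NENI type, belong to \cite{T13}.
Lemmas \ref{two} and \ref{geom}, and the observation that the bases of a
subspace are Morley sequences, have counterparts in Section 2 of that
paper; we prove what we need from scratch. A subnormal series with abelian
or simple factors is used there as well. Binding groups that are
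transitive on independent tuples appear in Hrushovski's \cite{Hr} and,
more recently, in \cite{FM}. Permuting the entries of a generic tuple is
a familiar device for permutation groups of finite Morley rank, see
\cite{BC}.

\section{Preliminaries}

We work in a saturated monster model $\M$ of $T=T^{eq}$; general
references are \cite{Pi} and \cite{Po}. Definable means definable with
parameters, and rank means $U$-rank. For a stationary type $p$ we write
$p(\M)$ for its locus, $p|B$ for its nonforking extension to $B$, and
$p^n$ for the type of its Morley sequences of length $n$. Regular types
are stationary. Two types that are nonorthogonal to the same regular type
are nonorthogonal to each other.

The following facts about rank are standard. The third is from \cite{La}.
\begin{enumerate}[(U1)]
\item A finite tuple of elements of rank $<\omega^\alpha$ has rank
$<\omega^\alpha$. A stationary type of rank $\omega^\alpha$ is regular,
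and is orthogonal to all types of smaller rank.
\item If $p\in S(A)$ and $\delta\leq U(p)$, then $p$ has a stationary
extension of rank $\delta$ over $A\bar b$, for some finite tuple $\bar b$
of realizations of $p$. (Every stationary type is based on a finite Morley
sequence in itself.)
\item If $\omega^\beta\cdot k$ is the last term of the Cantor normal form
of $U(p)$, then $p$ is nonorthogonal to a stationary type of rank
$\omega^\beta$ over a finite set.
\end{enumerate}

Let $r\in S(C)$ be stationary and let $\Sigma$ be an
$\Aut(\M/C)$-invariant family of partial types. The type $r$ is
\emph{foreign} to $\Sigma$ if it is orthogonal to every complete type
extending a member of $\Sigma$. It is \emph{$\Sigma$-internal} if there
are $D\supseteq C$ and $a\models r|D$ with $a\in\dcl(D\bar b)$, where each
entry of $\bar b$ realizes a member of $\Sigma$ with domain in $D$.
Stationary extensions of $\Sigma$-internal types are $\Sigma$-internal,
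and a nonalgebraic $\Sigma$-internal type is not foreign to $\Sigma$. A
definable set is identified with its defining formula.

\begin{fact}[{\cite[Section 7.4]{Pi}}]\label{int}
Let $r,q\in S(C)$ be stationary, and let $\Sigma$ be as above.
\begin{enumerate}[(i)]
\item If $r$ is not foreign to $\Sigma$, then there is a $C$-definable
function $f$ such that the image type $f(r)$ is nonalgebraic and
$\Sigma$-internal.
\item Suppose that $q$ is internal to a $C$-definable set $Z$. Then the
permutations of $q(\M)$ induced by $\Aut(\M/C\cup Z)$ form a group $G$,
the binding group, which is type-definable over $C$ together with its
action. Some finite tuple from $q(\M)$ has trivial stabilizer in $G$.
\end{enumerate}
\end{fact}

We also use stable embeddedness: if $Z$ is $B$-definable, then finite
tuples with the same type over $B\cup Z$ are conjugate under
$\Aut(\M/B\cup Z)$ (see \cite[Appendix]{CH}).

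\begin{fact}\label{groups}
\begin{enumerate}[(i)]
\item A type-definable group $G$ is a subgroup of a definable group of the
same rank.
\item \emph{(Baudisch \cite[Theorem 1.1]{Ba})} A definable group $G_0$ has
a series $G_0\trianglerighteq G_1\trianglerighteq\dots\trianglerighteq
G_k=1$ of definable subgroups in which every factor is abelian or simple.
\item \emph{(Berline and Lascar \cite{BL})} The rank of an infinite
definable simple group is a monomial $\omega^\alpha\cdot k$.
\end{enumerate}
\end{fact}

For (i), recall that $G$ is an intersection of definable groups
\cite[Chapter 5]{Po}, and take a definable supergroup of least rank; $G$
has bounded index in it. In (ii) one may also meet a formulation allowing
finite factors and factors that are simple modulo a finite center. Such a
series refines to the one above.

\smallskip
Next come the notions from \cite{T07}. A nonalgebraic stationary type
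$p\in S(A)$ is \emph{strongly non-isolated} if, for each finite $B$ and
each $n$, the types almost orthogonal to $p|AB$ form a dense subset of
$S_n(AB)$. It is \emph{ESN} if $p|AB$ is strongly non-isolated for some
finite $B$. It is \emph{NENI} if it is strongly regular and $p|AB$ is
isolated for every finite $B$, including $B=\emptyset$. The definition of
ESN enters only through the next two facts.

\begin{fact}[{\cite[Theorem 1]{T07}}]\label{dich}
A nonalgebraic stationary type over a finite set is ESN if and only if it
is orthogonal to every NENI type over a finite set.
\end{fact}

One may equivalently require the domain of the NENI type to contain that
of the given type, because nonforking extensions of NENI types to larger
finite sets are NENI.

\begin{fact}[{\cite[Proposition 5.1]{T07}}]\label{many}
If for infinitely many $n<\omega$ there is a regular ESN type of rank
$\omega^n$ over a finite set, then $I(T,\aleph_0)=2^{\aleph_0}$.
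\end{fact}

\section{Subspaces of a NENI type}

The aim of this section is to extract a group action from a NENI type.
The first lemma will be applied twice: to the type itself, and to one of
its subspaces.

\begin{lem}\label{two}
Let $r\in S(C)$ satisfy $\omega^\alpha\leq U(r)<\omega^{\alpha+1}$, and
suppose that $\Aut(\M/C)$ is $2$-transitive on $r(\M)$. Then $r$ is
stationary, and:
\begin{enumerate}[(i)]
\item $r$ is orthogonal to every type of rank $<\omega^\alpha$;
\item $r$ is nonorthogonal to each of its stationary extensions of rank
$\omega^\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
As $r$ is nonalgebraic, some two distinct realizations have the same
strong type over $C$. By $2$-transitivity any two do, so $r$ is
stationary.

Let $s$ be any stationary type nonorthogonal to $r$, and let $\Sigma$ be
the family of its $C$-conjugates. Take $f$ as in Fact \ref{int}(i). It is
not constant on $r(\M)$, so by $2$-transitivity it is injective there.
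Hence $r$ is $\Sigma$-internal. If $U(s)<\omega^\alpha$, then (U1) gives
$U(r)<\omega^\alpha$, which is false. This proves (i).

By (U3) we can choose $s$ of rank $\omega^\beta$ with $\beta\leq\alpha$,
and then $\beta=\alpha$ by (i). Let $t$ be a stationary extension of $r$
of rank $\omega^\alpha$. It is $\Sigma$-internal, hence nonorthogonal to
an extension of some $s'\in\Sigma$. Forking extensions of $s'$ have rank
$<\omega^\alpha$ and are orthogonal to $t$, so $t$ is nonorthogonal to
$s'$ itself. So is $r$, because $s'$ is a $C$-conjugate of $s$. Since $s'$
is regular, (ii) follows.
\end{proof}

\begin{lem}\label{geom}
Let $A$ be finite, and let $p_0\in S(A)$ be a NENI type nonorthogonal to a
stationary type of rank $\omega^\gamma$. Then there is a regular type
$p\in S(A)$ of rank $\omega^\gamma$ such that any two distinct
realizations of $p$ are independent over $A$, and $p|B$ is isolated for
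every finite $B\supseteq A$.
\end{lem}

\begin{proof}
By regularity, dependence over $A$ is an equivalence relation on
$p_0(\M)$. It is $A$-definable because $p_0$ and $p_0^2$ are isolated. Let
$p\in S(A)$ be the type of an equivalence class. It is a nonalgebraic
image of $p_0$ under an $A$-definable map. So it is regular and
nonorthogonal to $p_0$, and $p|B$, being the image of $p_0|B$, is isolated
for finite $B$. Distinct classes have independent representatives, so they
are independent. In particular $\Aut(\M/A)$ is $2$-transitive on $p(\M)$.

Let $\omega^\beta\leq U(p)<\omega^{\beta+1}$. A regular type is orthogonal
to its forking extensions, so by Lemma \ref{two}(ii) no stationary forking
extension of $p$ has rank $\omega^\beta$. Thus $U(p)=\omega^\beta$ by
(U2). As $p$ is nonorthogonal to a type of rank $\omega^\gamma$, (U1)
gives $\beta=\gamma$.
\end{proof}

\begin{prop}\label{action}
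Suppose that a stationary type of rank $\omega^{\alpha+1}$ is
nonorthogonal to a NENI type over a finite set. Then there are a
nonalgebraic stationary type $q\in S(C)$ and a group $G$ acting on
$q(\M)$, with $G$ and the action type-definable over $C$, such that:
\begin{enumerate}[(a)]
\item $q$ is orthogonal to every type of rank $<\omega^\alpha$;
\item if $(e_1,\dots,e_5)\models q^5$, then every permutation of
$\{e_1,\dots,e_5\}$ is induced by an element of $G$;
\item $U(G)<\omega^{\alpha+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\in S(A)$ be given by Lemma \ref{geom}, with
$U(p)=\omega^{\alpha+1}$. For $B\subseteq p(\M)$ let $\cl(B)$ be the set
of realizations of $p$ that fork with $B$ over $A$. This is a geometry on
$p(\M)$, and its independent tuples are the Morley sequences in $p$. For
finite $B$ the set $\cl(B)$ is $AB$-definable, since it is the difference
of the loci of the isolated types $p$ and $p|AB$.

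\smallskip
\emph{Two subspaces.} By (U2), $p$ has a stationary extension $t$ of rank
$\omega^\alpha$ over $AB$, for some finite $B\subseteq p(\M)$. As $t$
forks over $A$, its locus is contained in $Z=\cl(B)$. Choose a basis
$\bar b$ of $Z$ and $\bar a=(a_1,\dots,a_5)\models p^5|A\bar b$. Put
\[ Y=\cl(\bar b\bar a),\qquad n=\dim Y, \]
and let $c$ be a canonical parameter for $Y$.

All ordered bases of $Y$ realize $p^n$, and an $A$-automorphism taking one
to another preserves $Y$. So $\Aut(\M/Ac)$ is transitive on the ordered
bases of $Y$. In particular it is $2$-transitive on $Y$, and $Y$ is the
locus of a complete type $r\in S(Ac)$. Every extension of $r$ to
$Ac\bar b\bar a$ is a forking extension of $p$, so
$U(r)<\omega^{\alpha+1}$. On the other hand $t|ABc$ extends $r$, so
$U(r)\geq\omega^\alpha$. By Lemma \ref{two}, $r$ is stationary, orthogonal
to all types of rank $<\omega^\alpha$, and nonorthogonal to $t$.

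\smallskip
\emph{The basis $\bar b\bar a$ is a Morley sequence in $r$.} The
hyperplanes of $Y$ are conjugate over $Ac$, so the global nonforking
extension of $r$ concentrates on all of them or on none. The $n$
hyperplanes spanned by subsets of a fixed basis have empty intersection,
so it concentrates on none. Hence each term of a Morley sequence in $r$ of
length $n$ lies outside the closure of the preceding terms, and the
sequence is a basis of $Y$. By transitivity, every basis is such a
sequence.

\smallskip
\emph{The group.} Put $C=Ac\bar b$. Then $Z$ is $C$-definable, and
$\bar a$ is a Morley sequence in $r|C$. Since $r$ is nonorthogonal to $t$,
the type $r|C$ is not foreign to $Z$. Fact \ref{int}(i) gives a
$C$-definable function $f$ such that $q=f(r|C)$ is nonalgebraic and
$Z$-internal. This type is stationary, inherits (a) from $r$, and has rank
at most $U(r)$. Let $G$ be its binding group over $C\cup Z$. If $\bar w$
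is a finite tuple from $q(\M)$ with trivial stabilizer, then
$g\in\dcl(C,\bar w,g\bar w)$ for all $g\in G$. So (c) follows from (U1).

It is enough to check (b) for one realization of $q^5$, and we take
$e_i=f(a_i)$. The tuple $\bar a$ is independent over $Z=\cl(\bar b)$ in
the geometry, so it and all its permutations realize $p^5$ over $A\cup Z$.
By stable embeddedness, each permutation of $\bar a$ is induced by an
automorphism fixing $A\cup Z$ pointwise. This automorphism preserves $Y$,
so it fixes $C$ pointwise. It therefore defines an element of $G$, which
permutes the $e_i$ in the same way as the $a_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to find a large simple group. We follow $\Alt(5)$ down a
subnormal series and look at the factor where it is lost. That factor is
not abelian, because $\Alt(5)$ is perfect. Nor can it have rank below
$\omega^\alpha$: its elements would then be independent from the five
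points, and the same commutator computation would apply.

\begin{lem}\label{simple}
Let $q\in S(C)$ and $G$ be as in Proposition \ref{action}. Then there is a
definable simple group $S$ with $\omega^\alpha\leq U(S)\leq U(G)$.
\end{lem}

\begin{proof}
By Fact \ref{groups}(i) and (ii) there are a definable group $G_0\geq G$
with $U(G_0)=U(G)$ and a series
$G_0\trianglerighteq\dots\trianglerighteq G_k=1$ of definable subgroups
with abelian or simple factors. Let $D\supseteq C$ contain all the
parameters, and let $\bar e\models q^5|D$. Write $\Gamma_i$ for the group
of even permutations of $\{e_1,\dots,e_5\}$ induced by elements of
$G\cap G_i$. Then $\Gamma_0=\Alt(5)$ by (b), and $\Gamma_k=1$. Choose $i$
with $\Gamma_i=\Alt(5)\neq\Gamma_{i+1}$, and put $S=G_i/G_{i+1}$. Clearly
$U(S)\leq U(G)$.

Since $\Alt(5)$ is generated by commutators, there are
$\sigma,\tau\in\Alt(5)$ with
\begin{equation}\label{comm}
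\tau\sigma\tau^{-1}\sigma^{-1}\notin\Gamma_{i+1}.
\end{equation}
Let $g,h\in G\cap G_i$ induce $\sigma$ and $\tau$ respectively. By
\eqref{comm} we have $hgh^{-1}g^{-1}\notin G_{i+1}$. So $S$ is not
abelian, and hence it is simple.

Suppose that $U(S)<\omega^\alpha$, and let $u=gG_{i+1}\in S$. By (a),
$\bar e$ is independent from $u$ over $D$. So $\bar e$ and all its
permutations realize $q^5|Du$, and some $F\in\Aut(\M/Du)$ acts on
$\{e_1,\dots,e_5\}$ as $\tau$. The element $F(g)$ of $G$ lies in the coset
$u$ and induces $\tau\sigma\tau^{-1}$. Thus $F(g)g^{-1}\in G\cap G_{i+1}$
induces $\tau\sigma\tau^{-1}\sigma^{-1}$, contrary to \eqref{comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Fact \ref{many} it suffices to find, for each $n<\omega$, a stationary
ESN type over a finite set whose rank is $\omega^{n+1}$ or $\omega^n$.
Such a type is regular by (U1).

Since $U(T)\geq\omega^\omega$, (U2) gives a stationary type of rank
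$\omega^{n+1}$ over a finite set. If it is ESN, we are done. Otherwise, by
Fact \ref{dich}, it is nonorthogonal to a NENI type over a finite set.
Proposition \ref{action} and Lemma \ref{simple} then give a definable
simple group $S$ with $\omega^n\leq U(S)<\omega^{n+1}$. By Fact
\ref{groups}(iii), $U(S)=\omega^n\cdot k$ for some $k\geq1$.

Let $p_S$ be the generic type of $S$ over a finite set of parameters. It
is stationary, as $S$ is connected, and it is ESN by hypothesis. By (U3)
it is nonorthogonal to a stationary type $s$ of rank $\omega^n$ over a
finite set. Since $s$ is regular, a NENI type over a finite set that is
nonorthogonal to $s$ would also be nonorthogonal to $p_S$. Fact
\ref{dich}, applied to $p_S$, rules this out. Applied to $s$, it now shows
that $s$ is ESN.
\end{proof}

\begin{rmk}
The argument works with any $m\geq5$ in place of $5$. In Lemma
\ref{simple} the group $\Gamma_{i+1}$ is then a proper normal subgroup of
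$\Gamma_i=\Alt(m)$, hence trivial. So $\Alt(m)$ is a quotient of a
subgroup of $S$. Consequently, for any one fixed $m$, the hypothesis of
Theorem \ref{main} is needed only for simple groups having $\Alt(m)$ as a
section. We do not know whether it can be dropped altogether, as
Conjecture \ref{C} predicts.
\end{rmk}

\end{document}
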